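# Local characterizations of the Monster and the Baby Monster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Xi$ be the Monster graph, whose vertices are the $2A$-involutions of the Monster, two of them being adjacent when their product lies in $2A$. We prove that $\Xi$ is the only connected graph with the same vertex neighbourhoods as $\Xi$. We then prove that a Petersen geometry of rank 5 whose point residues are the geometry of $Co_2$ is the geometry of the Baby Monster. Finally, a tilde geometry of rank 5 whose point residues are the geometry of $Co_1$ is shown to have the geometry of the Monster as its universal cover. None of these results assumes automorphisms, finiteness or an intersection axiom.

## 1. Introduction

We study the extent to which the geometries of the two largest sporadic groups are determined by local data. For a vertex $x$ of a graph $\Gamma$, let $\Gamma(x)$ be the subgraph induced on the neighbours of $x$. The graph is *locally* $\Sigma$ if $\Gamma(x)\cong\Sigma$ for all $x$, and *triangulable* if its clique complex is simply connected. Geometries are residually connected and have string diagrams, so we treat them as posets. Elements of types 1, 2 and 3 are *points*, *lines* and *planes*. A *covering* is a surjective morphism which maps the residue of every element isomorphically. Groups are named as in [ATLAS].

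Let $B$ be the Baby Monster and $M$ the Monster. In both groups the $2A$-involutions will be called *transpositions*. The *Baby Monster graph* $\Theta$ joins two transpositions of $B$ when their product lies in $2B$. The *Monster graph* $\Xi$ joins two transpositions of $M$ when their product is a transposition. It is locally a graph $\Sigma$ on $27\,143\,910\,000$ vertices, obtained from a double cover of $\Theta$ by joining the two vertices of each fibre.

The groups $B$ and $M$ also act flag-transitively on geometries $\mathcal G(B)$ and $\mathcal G(M)$ with diagrams

$$\underset{2}{\circ}\!-\!\underset{2}{\circ}\!-\!\underset{2}{\circ}\!-\!\underset{2}{\circ}\overset{\rm P}{-}\underset{1}{\circ}\qquad\text{and}\qquad \underset{2}{\circ}\!-\!\underset{2}{\circ}\!-\!\underset{2}{\circ}\!-\!\underset{2}{\circ}\overset{\sim}{-}\underset{2}{\circ}\,.$$

Here P denotes the geometry of edges and vertices of the Petersen graph, and $\sim$ the triple cover, associated with $3\cdot S_6$, of the generalized quadrangle of order 2. Geometries with such diagrams, of any rank, are *P-geometries* and *T-geometries*. The point residues of $\mathcal G(B)$ and $\mathcal G(M)$ are denoted by $\mathcal G(Co_2)$ and $\mathcal G(Co_1)$.

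In the presence of a group these objects are well understood. Ivanov and Shpectorov classified the flag-transitive P- and T-geometries [I99, IS02], and $\Xi$ underlies the uniqueness proofs for $M$ in [GMS89] and [AS92]. Much less is known without a group. Hall and Shpectorov [HS00] treated P-geometries of rank 3, and Cooperstein and Shpectorov [CS04] characterized $\mathcal G(Co_2)$ by its point residues, in both cases under additional axioms. Ivanov, Pasechnik and Shpectorov [IPS01] proved the following; an analogue for $Fi_{22}$ is in [IW02].

**Proposition 1.1** ([IPS01]). *The only connected graph which is locally the commuting graph of root involutions of ${}^2E_6(2)$ is $\Theta$.*

They intended this as a tool for classifying P-geometries of rank 5 without flag-transitivity. We prove the corresponding theorem for the Monster, and we carry out the identification in rank 5 for both diagrams.

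**Theorem 1.** *A connected graph which is locally $\Sigma$ is isomorphic to the Monster graph $\Xi$.*

**Theorem 2.** *A P-geometry of rank 5 whose point residues are all isomorphic to $\mathcal G(Co_2)$ is isomorphic to $\mathcal G(B)$.*

**Theorem 3.** *Let $\mathcal H$ be a T-geometry of rank 5 whose point residues are all isomorphic to $\mathcal G(Co_1)$. Then the universal cover of $\mathcal H$ is $\mathcal G(M)$. The degree of the covering has no prime divisor outside $\{29,41,59,71\}$.*

To our knowledge, all earlier characterizations of these three objects assume a group action. We do not decide whether a covering of degree greater than 1 can occur in Theorem 3.

Each theorem is proved by continuing local isomorphisms along $\Theta$ or $\Xi$, in the manner of the developing map of a locally homogeneous space. A local isomorphism continues across an edge in two ways. This ambiguity is removed by the simple connectedness of vertex links, and no $\mu$-graphs of the unknown graph are needed. We borrow the use of the group ${\rm Out}(2^{20}{:}U_6(2))\cong S_4$ from [IPS01], and a trace argument excluding quotients from [BC86]. The plan of passing from a P-geometry to its classical subgeometries comes from [I92] and [CS04].

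Sections 2 and 3 describe the known geometries, and Section 4 contains the continuation argument. Theorem 1 is proved in Section 5. In Sections 6 and 7 we construct, inside an unknown geometry, the objects that play the role of transpositions. Theorems 2 and 3 are proved in Section 8.

## 2. The Leech lattice and an $F_4$-building

### 2.1 The geometries of the Conway groups

Let $\bar\Lambda$ be the Leech lattice modulo 2. The points of $\mathcal G(Co_1)$ are the vectors of type 4, and its elements are certain subspaces whose non-zero vectors are points. A point $u$ *lies on* a vector $\lambda$ of type 2 if $u+\lambda$ has type 2. An element lies on $\lambda$ if all its points do. The elements lying on a fixed vector $v$ of type 2 form $\mathcal G(Co_2)$.

A *root* of $\mathcal G(Co_1)$ is a vector of type 2. A *root* of $\mathcal G(Co_2)$ is a pair $\rho=\{\lambda,\lambda+v\}$ of vectors of type 2. In the latter case we put $K_\rho=\langle v,\lambda\rangle$, and an element of $\mathcal G(Co_2)$ lies on $\rho$ if it lies on $\lambda$, or equivalently on $\lambda+v$. In both geometries, if $u$ lies on $\rho$, the *label* of $\rho$ at $u$ is the set of lines through $u$ lying on $\rho$.

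We attach a *polar chamber system* to any P- or T-geometry of rank $n\ge3$.

* For a P-geometry, the chambers are the flags of type $\{1,\dots,n-1\}$, with the usual $i$-adjacency for $i<n-1$. Two distinct chambers are $(n-1)$-adjacent if they differ only in their last members and these are antipodal edges of the Petersen graph. (The 15 edges form five antipodal triples.)
* For a T-geometry, the chambers are the maximal flags, with the usual $i$-adjacency for $i<n$. Two chambers are $n$-adjacent if they agree in the types up to $n-2$ and their remaining parts lie over the same flag of the generalized quadrangle.

The following facts are standard; see [CS99, Ch. 10], [I99, Chs. 3 and 4] and [ATLAS].

**Lemma 2.1.**

1. *The geometries $\mathcal G(Co_1)$, $\mathcal G(Co_2)$ and their point residues have automorphism groups $Co_1$, $Co_2$, $M_{24}$ and $M_{22}{:}2$. The first two groups are primitive on roots.*
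2. *For a point $u$, the vectors of type 2 on which $u$ lies span a 12-dimensional space $D(u)$ containing $u$. The stabilizer of $u$ in $Co_1$ is faithful on $D(u)$, and $D(u)/\langle u\rangle$ is the even Golay cocode. These vectors of type 2 are the preimages of the duads, and the lines through $u$ are the preimages of the sextets. A sextet lies on a duad when one of its tetrads contains the duad. In $\mathcal G(Co_2)$, if $v$ has duad $\{\infty_1,\infty_2\}$, a label consists of the 21 sextets with a tetrad $\{\infty_1,\infty_2,i,j\}$, for a fixed $i$. In both geometries each label belongs to exactly two roots, $\rho$ and $\rho+u$.*
3. *Call the $Co_1$-images of the reduction of the sublattice supported on an octad $E_8$-spaces. Each is an orthogonal space of type $O_8^+(2)$ whose non-singular vectors have type 2 and whose singular points have type 4. Those containing $u$ correspond to the octads. The components of the polar chamber system of $\mathcal G(Co_1)$ are the $D_4$-buildings of the $E_8$-spaces. For $\mathcal G(Co_2)$ they are the $C_3$-buildings of singular subspaces perpendicular to $v$ in the $E_8$-spaces containing $v$.*
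4. *Let $\rho$ be a root of $\mathcal G(Co_2)$ and $K=K_\rho$. Only points and lines lie on $\rho$. They form the dual polar space $\mathcal D(K)$ of $U_6(2)$, whose quads correspond to the $E_8$-spaces containing $K$. The stabilizer $U_6(2){:}S_3$ of $K$ in $Co_1$ is the full automorphism group of $\mathcal D(K)$ and induces $S_3$ on $K$. The 20-dimensional $U_6(2)$-module $K^\perp/K$ is irreducible.* □

The *universal module* of a geometry with three points per line is the $GF(2)$-space generated by the points, subject to each line having sum zero.

**Lemma 2.2.** *The lines in a label at $u$ span $D(u)$. The universal module of $\mathcal D(K)$ is $K^\perp$, and $K$ is its only 2-dimensional $U_6(2)$-submodule.*

**Proof.** Every label contains the sextets of the 21 tetrads through some triple. A Golay word meeting all these tetrads evenly is constant on 21 positions, hence constant. So these sextets span the even cocode, which gives the first claim.

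The points of $\mathcal D(K)$ lie in $K^\perp$, and their span contains $D(u)>K$. By irreducibility of $K^\perp/K$ they span $K^\perp$. The universal module has dimension 22 by [Y94], so it is $K^\perp$. The last claim also follows from irreducibility. □

In particular, an automorphism of the residue of $u$ which fixes every member of a label is trivial.

### 2.2 The building

Let $\mathcal F$ be the $F_4$-building of $E={}^2E_6(2)$, with three points per line, and let $F={\rm Aut}\,\mathcal F\cong E{:}S_3$. We use the description in [IPS01, §2]. The points are the root involutions. Two distinct points are *collinear*, *symplectic* (non-collinear and in a common symplecton), *special* (with product of order 4) or *opposite*. Let $\Psi$ and $\widehat\Psi$ be the graphs of the first two relations and let $\Delta$ be their union. Write $p^\perp$ for the set consisting of $p$ and the points collinear with it. The intersection matrix of $\Psi$, for equality and the four relations in the above order, is

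$$\begin{pmatrix}0&1782&0&0&0\\1&85&672&1024&0\\0&27&27&1728&0\\0&1&42&715&1024\\0&0&0&891&891\end{pmatrix}.\tag{$*$}$$

The stabilizer of $p$ is $F(p)\cong2^{1+20}_+{:}U_6(2).S_3$. The group $O_2(F(p))$ is the kernel of its action on the residue of $p$. It is transitive on the points opposite to $p$, and the points it contains are those of $p^\perp$. Every line has 0 or 2 points opposite to $p$.

The unique minimal normal subgroup of $F(p)/\langle p\rangle$ moves the points symplectic to $p$, so $F(p)/\langle p\rangle$ is faithful on them. Put $I=F(p)^\infty/\langle p\rangle\cong2^{20}{:}U_6(2)$. Then ${\rm Out}\,I\cong S_4$ [IPS01, Lemmas 8.2 and 8.16]. Collinear, special and opposite pairs have 672, 210 and 693 common neighbours in $\widehat\Psi$. Hence $\widehat\Psi$ determines $\Psi$, and ${\rm Aut}\,\widehat\Psi=F$.

**Lemma 2.3.** *If $p,q$ are equal, collinear or symplectic, then $\bigcap_{z\in p^\perp\cap q^\perp}O_2(F(z))=\langle p,q\rangle$.*

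**Proof.** The points of a symplecton containing $p,q$ generate an orthogonal space $V$ of type $O_8^-(2)$, and are its singular vectors. Let $z_1,z_2$ be non-collinear points of $V$. The intersection of the unipotent radicals $O_2(F(z_i))$ is the product of their common root groups, namely four long ones and one short one. It has order $2^6$, so it is the subspace of $V$ perpendicular to $z_1,z_2$.

The subspace of $V$ perpendicular to $p,q$ is spanned by such pairs $z_1,z_2$. Hence the intersection in the statement lies in $\langle p,q\rangle$. The reverse inclusion is clear. □

The *cone* at a point or line $t$ is the union of the planes containing $t$, together with the lines of these planes. Let $W(t)$ be its universal module. Each point $q$ defines a linear form $f_q$ on $W(t)$, equal to 1 exactly on the points opposite to $q$. Put $R(t)=\bigcap_q\ker f_q$. If the residue of a point $z$ is identified with $\mathcal D(K)$, then $W(z)/\langle z\rangle=K^\perp$ by (2.2).

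**Lemma 2.4.** *Let $z$ be a point on a line $\ell$.*

1. *$R(z)$ maps isomorphically onto $K$.*
2. *$R(\ell)$ is the preimage of $R(z)$ under $W(\ell)\to W(z)$ and maps onto $R(z)$. Moreover $R(\ell)\cap\langle\ell\rangle=0$.*
3. *An isomorphism between the cones at points of two copies of $\mathcal F$ which matches the spaces $R$ extends to the buildings.*

**Proof.** Write $\bar w$ for the image in $K^\perp$ of $w\in W(z)$. The natural map $K^\perp\to O_2(F(z))/\langle z\rangle$ is onto, so its kernel is $K$ by (2.2). As $O_2(F(z))$ is extraspecial, it induces on $W(z)$ exactly the maps $w\mapsto w+h(\bar w)z$, where $h$ is a linear form on $K^\perp$ vanishing on $K$.

So the forms $f_q$ with $q$ opposite to $z$ take the value 1 at $z$, and their differences are exactly these forms $h$. If $q$ is special to $z$, it is on a line with two points opposite to $z$, and $f_q$ is the sum of their forms. The remaining $f_q$ vanish on the cone, by $(*)$. This proves (1).

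By (2.2), the image of $W(\ell)$ in $W(z)$ contains $z$ and projects onto a space $D(u)$ containing $K$. It therefore contains $R(z)$. The other claims in (2) follow from the definition.

For (3) we may assume that the two cones coincide. Since $F(z)$ induces all automorphisms of $\mathcal D(K)$, we may also assume that every line through $z$ is fixed. The isomorphism then has the form $w\mapsto w+h(\bar w)z$ for a linear form $h$ on $K^\perp$. It preserves $R(z)$, so $h(K)=0$, and it is induced by $O_2(F(z))$. □

## 3. The examples

Let $G$ be $B$ or $M$, and write $C(\cdot)$ for centralizers in $G$. The points of $\mathcal G(G)$ are the $2B$-involutions, and the elements are elementary abelian subgroups. For a point $z$ put $Q_z=O_2(C(z))$. For a set $s$ of transpositions put
$$Z(s)=\{z\mid s\subset Q_z\}.$$
For a transposition $a$, let $\mathcal G_a$ consist of the elements all of whose points lie in $Z(a)$.

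We need the following known results. Parts (1)–(4) are in [I99, Ch. 5]. The triangulability of $\Theta$ and $\Xi$ is due to [I92] and [AS92], and part (5) is from [M08].

**Proposition 3.1.**

1. *$Q_z$ is extraspecial, contains every element incident with $z$, and is the kernel of $C(z)$ on ${\rm res}(z)$. The space $Q_z/\langle z\rangle$, with its commutator form, is $v^\perp/\langle v\rangle$ for $B$ and $\bar\Lambda$ for $M$. This identifies ${\rm res}(z)$ with $\mathcal G(Co_2)$ or $\mathcal G(Co_1)$. The transpositions $a\in Q_z$ are the elements whose image $a_z=a\langle z\rangle$ is a root. An element above $z$ belongs to $\mathcal G_a$ exactly when it lies on $a_z$.*
2. *If $G=B$, then $\mathcal G_a$ consists of the points, lines and planes of a copy of $\mathcal F$. The group $C(a)/\langle a\rangle\cong E{:}2$ is faithful on it, each point acts as its own root involution, and $b\mapsto ab$ is an isomorphism $\Theta(a)\to\Delta$. If $G=M$, reduction modulo $\langle a\rangle$ identifies $C(a)/\langle a\rangle$ with $B$, the geometry $\mathcal G_a$ with $\mathcal G(B)$, and $C_{Q_z}(a)/\langle a\rangle$ with the group $Q_z$ of $B$.*
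3. *In $\Xi$ the neighbours of $a$ are the preimages of the transpositions of $B$. For an edge $\{a,b\}$, the group $N_M(\langle a,b\rangle)/\langle a,b\rangle$ acts as $F$ on the building with point set $Z(a,b)$, and $C(a,b)$ is the preimage of $E$. The common neighbours of $a,b$ are $ab$ and the elements $abz$ with $z\in Z(a,b)$. The first is adjacent to none of the others, and $abz$ is adjacent to $abz'$ exactly when $z,z'$ are symplectic.*
4. *$\Theta$ and $\Xi$ are triangulable and have diameter 3. The geometries $\mathcal G(B)$ and $\mathcal G(M)$ are simply connected, with automorphism groups $B$ and $M$.*
5. *The collinearity graph of $\mathcal G(B)$ has valency $93150$, and its other eigenvalues are odd integers.* □

Let $Y=Y(G)$ be the simplicial complex whose simplices are the cliques $s$ of $\Theta$ or $\Xi$ with $|s|\le4$ and $|\langle s\rangle|=2^{|s|}$. The cliques of size at most 4 excluded by this condition are the sets $\{a,b,c,abc\}$ in $\Theta$ and the triangles $\{a,b,ab\}$ in $\Xi$.

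**Lemma 3.2.** *If $s$ is an edge or a triangle of $Y$, then $Z(s)$ is a non-empty union of lines, and $\bigcap_{z\in Z(s)}Q_z=\langle s\rangle$.*

**Proof.** Let $G=B$, let $\{a,b\}$ be an edge and put $p=ab$. For $z\in Z(a)$ we have $b\in Q_z$ if and only if $p\in Q_z$. This holds if $z\in p^\perp$. Conversely, it forces $p$ to act trivially on the residue of $z$ in $\mathcal G_a$, so that $z\in p^\perp$. Thus $Z(s)$ has the form $p^\perp\cap q^\perp$, with $p,q$ as in (2.3), and it is a union of lines.

An element $g$ of the intersection satisfies $[g,a]\in\langle z\rangle$ for more than one $z$. So it centralizes $a$, and (2.3) gives $g\in\langle s\rangle$. Intersecting over all edges on $a$ gives the same conclusion for $s=\{a\}$.

If $G=M$ and $a\in s$, then $g$ again centralizes $a$, and we apply the result for $B$ in $C(a)/\langle a\rangle$. □

**Lemma 3.3.** *The complex $Y$ and the links of its vertices are connected and simply connected.*

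**Proof.** *The case $G=B$.* The complex contains all triangles of $\Theta$, so (3.1(4)) applies. A link is $\Delta$ with all its triangles except the lines. A line can be contracted through a fourth point of a plane, so it suffices that $\Delta$ is triangulable. The complex of all subsets of symplecta has 1-skeleton $\Delta$. The non-empty intersections of its maximal simplices are the elements of $\mathcal F$. It is therefore homotopy equivalent to the building, which is simply connected.

*The complex for $G=M$.* By (3.1(4)) we only have to contract the triangles $\{a,b,ab\}$. Take points $z_1,z_2,z_3$ spanning a plane in $Z(a,b)$. The pairs
$$\{a,az_1\},\qquad\{b,bz_2\},\qquad\{ab,abz_3\}$$
are the antipodal pairs of an octahedron in $\Xi$. Only the face $\{a,b,ab\}$ has product 1, so the other seven faces belong to $Y$.

*The links for $G=M$.* As in [IPS01], call a triangle $\{b,c,d\}$ of $\Theta$ *short* if $bc,bd$ are collinear and *long* if they are symplectic. By (3.1(3)), a link is a double cover of the graph $\Theta$, with all its triangles, and exactly the long triangles of $\Theta$ lift to it. It is thus a connected double cover of the complex $\Theta^\circ$ formed by $\Theta$ and its long triangles. It suffices to show that $|\pi_1(\Theta^\circ)|\le2$.

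For a short triangle, let $\gamma_b(c,d)\in\pi_1(\Theta^\circ,b)$ be the class of the loop $(b,c,d,b)$. Suppose that $\{b,c,d\}$ and $\{b,c,d'\}$ are short and $\{b,d,d'\}$ is long. Because the double cover exists, every 4-clique contains an even number of short triangles. So $\{c,d,d'\}$ is long and $\gamma_b(c,d)=\gamma_b(c,d')$.

The points collinear with a given point induce a connected subgraph of $\widehat\Psi$, since the distance-2 graph of $\mathcal D(K)$ is connected. Hence $\gamma_b(c,d)$ does not depend on $d$, and symmetrically it does not depend on $c$. As $\Psi$ is connected and not bipartite, all these classes equal a single element $\gamma_b=\gamma_b^{-1}$.

Every edge $\{b,c\}$ lies in a short triangle, so transport along it takes $\gamma_b$ to $\gamma_c$. Since $\Theta$ is triangulable, $\gamma_b$ generates $\pi_1(\Theta^\circ,b)$. □

**Lemma 3.4.** *Consider the polar space of $Sp_8(2)$ or of $O_{10}^+(2)$, the building $\mathcal F$, or $\mathcal G(B)$. Every automorphism maps some point to itself or to a collinear point.*

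**Proof.** Let $A$ be the adjacency matrix of the collinearity graph. The valency is even and is a simple eigenvalue. Every other eigenvalue is congruent to 1 modulo a prime above 2. For the polar spaces these eigenvalues are $7,-9$ and $15,-9$. For $\mathcal F$, the matrix $(*)$ is triangular modulo 2 with diagonal $(0,1,1,1,1)$. For $\mathcal G(B)$ we use (3.1(5)).

Over $GF(2)$, therefore, $A+1$ has a one-dimensional generalized eigenspace for the eigenvalue 1, and its only other eigenvalue is 0. An automorphism $g$ commutes with $A$, so $g(A+1)$ has trace 1 and thus a non-zero diagonal entry. □

## 4. Patching local maps

Let $G$ act on a set $\Omega$. Suppose that subsets $\Omega(a)$ are assigned equivariantly to the transpositions, and that $a$ fixes $\Omega(a)$ pointwise. Put $\Omega(s)=\bigcap_{a\in s}\Omega(a)$. For each $a$, let ${\rm Ch}(a)$ be a non-empty set of maps with domain $\Omega(a)$, called *charts at $a$*. Charts at adjacent vertices $a,b$ are *compatible* if they agree on $\Omega(a,b)$.

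**Proposition 4.1.** *Assume the following.*

* (C1) *$C(a)/\langle a\rangle$ acts freely on ${\rm Ch}(a)$ by precomposition.*
* (C2) *If $s$ is an edge or triangle of $Y$ containing $a$, then two charts at $a$ which agree on $\Omega(s)$ differ by an element of $\langle s\rangle$.*
* (C3) *For every edge $\{a,b\}$, each chart at $a$ is compatible with some chart at $b$.*

*Then one can choose a chart at every vertex so that the charts at adjacent vertices are compatible.*

**Proof.** By the three conditions, a chart $\varphi_a$ is compatible with exactly two charts at a neighbour $b$, and these differ by $a$.

Let $\{a,b,c\}$ be a triangle of $Y$, with $\varphi_a,\varphi_b$ compatible. We claim that exactly one chart at $c$ is compatible with both. Take $\psi,\psi'\in{\rm Ch}(c)$ compatible with $\varphi_a$ and $\varphi_b$ respectively. They agree on $\Omega(a,b,c)$, so $\psi'=\psi a^ib^j$. The chart $\psi a^i=\psi'b^j$ is as required. Two such charts differ by an element of $\langle a,c\rangle\cap\langle b,c\rangle=\langle c\rangle$, so they coincide. Call this chart the *completion* of the pair at $c$.

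Next let $\{a,b,c,d\}$ be a simplex, and let $\varphi_c,\varphi_d$ be the completions of $(\varphi_a,\varphi_b)$. We claim that they are compatible. Let $\psi$ and $\psi'$ be the completions at $d$ of $(\varphi_a,\varphi_c)$ and $(\varphi_b,\varphi_c)$. Then
$$\psi=\varphi_da^i,\qquad\psi'=\varphi_db^j,\qquad\psi'=\psi c^k$$
with $i,j,k\in\{0,1\}$. By (C1), $a^ib^jc^k\in\langle d\rangle$. Hence $i=j=k=0$ and $\varphi_d=\psi$, as claimed.

Fix $\varphi_a$. By these two claims, the charts compatible with $\varphi_a$ form a double cover of the link of $a$. By (3.3) this cover has two components. A *germ* at $a$ is a chart $\varphi_a$ together with one of them.

For each neighbour $b$, the germs at $a$ correspond bijectively to the compatible pairs $(\varphi_a,\varphi_b)$, and so do the germs at $b$. We obtain a bijection between germs along each edge. By uniqueness of completions, the composite of these bijections around a triangle of $Y$ is the identity. The germs thus form a covering of $Y$, which has a section by (3.3). □

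## 5. A characterization of the Monster graph

Let $\Gamma$ be connected and locally $\Sigma$. In this section $G=M$, the set $\Omega$ is the vertex set of $\Xi$, and $\Omega(a)=\{a\}\cup\Xi(a)$.

The map $\iota_a$ which fixes $a$ and sends each neighbour $b$ to $ab$ is an automorphism of the graph $\Omega(a)$ commuting with $C(a)$. Put $A_a=C(a)/\langle a\rangle\times\langle\iota_a\rangle$. Fix a vertex $a_0$ of $\Xi$, and for each $x\in\Gamma$ fix an isomorphism $\theta_x:\Omega(a_0)\to\{x\}\cup\Gamma(x)$ taking $a_0$ to $x$. A *prechart* at $a$ is a composite $\theta_x\iota_{a_0}^kg$, where $g\in M$ takes $a$ to $a_0$. The precharts taking $a$ to $x$ form a regular $A_a$-orbit. We shall select half of them.

Call a triangle of $\Gamma$ *proper* if it lies in a 4-clique. For an edge $\{x,y\}$, let $L_{xy}$ be the graph on the vertices which complete it to a proper triangle. By (3.1(3)), $L_{xy}\cong\widehat\Psi$, so $F_{xy}={\rm Aut}\,L_{xy}$ is isomorphic to $F$. It has three subgroups of index 3. The same notation applies to $\Xi$, whose proper triangles are the triangles of $Y$.

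The stabilizer of $b$ in $A_a$ induces on $L_{ab}$ a subgroup $H_a^b$ of index 3 in $F_{ab}$. Under $abz\leftrightarrow z$ it is the image of $N_M(\langle a,b\rangle)\cap C(a)$, so $H_a^b\ne H_b^a$. A prechart taking $(a,b)$ to $(x,y)$ carries $H_a^b$ to a subgroup $H_x^y$ of $F_{xy}$, which does not depend on the prechart.

Given a proper triangle $\{x,y,w\}$, let $P_{xy}$ be the group induced on its common neighbours by the stabilizer of $w$ in $F_{xy}$. Define $P_{xw}$ and $P_{yw}$ in the same way. Each of these groups has the form $I.S_3$.

**Lemma 5.1.** *The groups $P_{xy},P_{xw},P_{yw}$ have the same subgroup $I$. Their images $\bar P_{xy},\bar P_{xw},\bar P_{yw}$ in ${\rm Out}\,I\cong S_4$ are three distinct subgroups isomorphic to $S_3$. Under the natural isomorphism $F_{xy}/F_{xy}^\infty\to\bar P_{xy}$, the subgroup $H_x^y$ corresponds to $\bar P_{xy}\cap\bar P_{xw}$.*

**Proof.** Any two edges of the triangle share a vertex, and both of their groups are defined within its neighbourhood. So it suffices to compare $P_{ab}$ and $P_{ac}$ for a proper triangle $\{a,b,c\}$ of $\Xi$. Put $z=abc$, $T=\langle a,b,c\rangle\le Q_z$ and $C=C(T)$. By (3.1(3)), in both groups the subgroup $I$ is $C/T$, acting by conjugation.

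The groups $\bar P_{ab}$ and $\bar P_{ac}$ are the images in ${\rm Out}(C/T)$ of the normalizers of $\langle a,b\rangle$ and $\langle a,c\rangle$ in $C(z)$. These normalizers induce on $T$ two distinct subgroups $S_3$ of the stabilizer $S_4$ of $z$ in $GL(T)$. The normal four-subgroup of this $S_4$ is induced by $Q_z$. To show that this $S_4$ embeds in ${\rm Out}(C/T)$, it is enough to show that no $q\in Q_z\setminus C$ induces an inner automorphism of $C/T$.

Suppose that some $q$ does. It centralizes $C/(C\cap Q_z)\cong U_6(2)$. So, after multiplying $q$ by an element of $C\cap Q_z$, we have $[q,C]\le T$. Put $K=T/\langle z\rangle\le\bar\Lambda$. The perfect group $U_6(2)$ centralizes $K$ and fixes the image $\bar q$ modulo $K$, so it fixes $\bar q$. The form $(\bar q,\cdot)$ is then constant on the points of $\mathcal D(K)$. It is zero on them, because each line has sum zero. These points span $K^\perp\ge K$ by (2.2), so $q$ centralizes $T$, a contradiction.

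Thus $\bar P_{ab}$ and $\bar P_{ac}$ are distinct and meet in a group of order 2. The stabilizer of $b$ and $c$ in $A_a$ induces a subgroup of $P_{ab}\cap P_{ac}$. Its image in $\bar P_{ab}$ is the subgroup of order 2 corresponding to $H_a^b$. This gives the last claim. □

In particular $H_x^y\ne H_y^x$ for every edge of $\Gamma$. A prechart at $a$ taking $(a,b)$ to $(x,y)$ is called *good at $b$* if it carries $H_b^a$ to $H_y^x$.

**Lemma 5.2.** *A prechart at $a$ which is good at one neighbour is good at all of them. The good precharts taking $a$ to a given vertex form a regular orbit of $C(a)/\langle a\rangle$.*

**Proof.** Let $\theta$ take a proper triangle $(a,b,c)$ to $(x,y,w)$. It carries $\bar P_{ab},\bar P_{ac}$ to $\bar P_{xy},\bar P_{xw}$. So it carries $\bar P_{bc}$ to one of the two remaining subgroups $S_3$ of $S_4$, and these two meet $\bar P_{xy}$ in different subgroups. By (5.1), $\theta$ is good at $b$ if and only if it carries $\bar P_{bc}$ to $\bar P_{yw}$. This condition is symmetric in $b$ and $c$, and the link of $a$ in $Y$ is connected. The first claim follows.

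The set of good precharts is invariant under $C(a)$. An element of $H_a^b\setminus F_{ab}^\infty$ interchanges the other two subgroups of index 3 in $F_{ab}$. Since $H_x^y\ne H_y^x$, some but not all precharts taking $a$ to $x$ are good. They therefore form one of the two $C(a)$-orbits. □

**Proof of Theorem 1.** Let ${\rm Ch}(a)$ be the set of good precharts at $a$. Condition (C1) holds by (5.2). By (3.1(3)) and §2.2, the pointwise stabilizer of $\Omega(s)$ in $M$ is $\langle s\rangle$ for every edge or triangle $s$ of $Y$. With (5.2) this gives (C2).

For (C3), let $\theta\in{\rm Ch}(a)$ take $(a,b)$ to $(x,y)$. Since $C(b)$ is transitive on $\Xi(b)$, some $\eta\in{\rm Ch}(b)$ also takes $(a,b)$ to $(x,y)$. The automorphism $\eta^{-1}\theta$ of $L_{ab}$ normalizes both $H_a^b$ and $H_b^a$. So it lies in $F_{ab}^\infty$ and is induced by an element $g\in C(a,b)$. The charts $\eta g$ and $\theta$ agree on $a$, $b$ and $L_{ab}$, and hence also on the remaining vertex $ab$ of $\Omega(a,b)$.

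By (4.1) there is a map $f:\Xi\to\Gamma$ whose restriction to every $\Omega(a)$ is a chart. It is onto because $\Gamma$ is connected, and it separates vertices at distance 1 or 2. Suppose that $(a,b,c,d)$ is a geodesic with $f(a)=f(d)$. Then $f(a)$ and $f(c)$ are adjacent, and the chart at $b$ shows that $a$ and $c$ are adjacent, a contradiction. As $\Xi$ has diameter 3, $f$ is an isomorphism. □

## 6. Polar subgeometries and sections

From now on $\mathcal H$ satisfies the hypothesis of Theorem 2 (*case P*) or of Theorem 3 (*case T*). We identify each point residue with $\mathcal G(Co_2)$ or $\mathcal G(Co_1)$, and speak of roots and $E_8$-spaces *at* a point. In case P we only consider $E_8$-spaces containing $v$.

A line $\ell$ through $z$ is a point of ${\rm res}(z)$, and a label at $\ell$ is a set of planes containing $\ell$. By (2.1(1)), the labels and octads at $\ell$, and the relations between them, are determined by the geometry above $\ell$. So they do not depend on the point $z\in\ell$.

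We use Tits' theorem [T81]: if all residues of types $C_3$ and $H_3$ in a connected chamber system of Coxeter type are 2-covered by buildings, then its universal 2-cover is a building. Buildings themselves are 2-simply connected.

**Lemma 6.1.** *Every component of the polar chamber system of $\mathcal H$ is the building of $Sp_8(2)$ in case P, and of $O_{10}^+(2)$ in case T.*

**Proof.** The residues of cotype 1 are the buildings in (2.1(3)). The residues of type $\{1,2\}$ are projective planes of order 2, and those of type $\{1,i\}$ with $i>2$ are digons. So a component has type $C_4$ or $D_5$. By Tits' theorem its universal 2-cover is the stated building.

Collinear points of this building lie over distinct points of $\mathcal H$. By (3.4), every deck transformation therefore fixes a point. The residue of that point maps injectively, so the deck transformation is trivial. □

We call these polar spaces *blocks*. A singular subspace of a block, of vector dimension $i\le4$, lies over an element of type $i$ of $\mathcal H$. We do not claim that this map is injective. The pairs consisting of a block and a point $p$ of it over $z$ correspond bijectively to the $E_8$-spaces at $z$.

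A *root of a block* is a quadratic form of minus type polarizing to the symplectic form in case P, and a non-singular vector in case T. A singular subspace *lies on* the root $r$ if $r$ vanishes on it, or is perpendicular to it, respectively.

If $p$ lies on $r$, then $r$ induces a root $r_p$ at $z$ in the corresponding $E_8$-space. In case T it is the image of $r$ in $p^\perp/p$. In case P it is the root whose quad is the quadric induced by $r$ on $p^\perp/p$; the 28 roots in the $E_8$-space correspond in this way to the 28 forms of minus type.

Each root in the $E_8$-space comes from exactly two roots of the block. They are $r$ and $r+(p,\cdot)$ in case P, and $r$ and $r+p$ in case T. These two induce different roots at every other point lying on both.

**Definition 6.2.** A *section* on an element $U$ of $\mathcal H$ of type at least 3 is a family $\sigma=(\sigma_z)$, indexed by the points of $U$, with the following properties:

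* $\sigma_z$ is a root at $z$ on which $U$ lies;
* for every line $\ell<U$, the three roots $\sigma_z$ with $z\in\ell$ have the same label at $\ell$.

A *section on a line* is the restriction of a section on a plane containing the line.

A root $r$ of a block defines a section $(r_p)$ on the image of each singular subspace of dimension 2, 3 or 4 lying on $r$. Indeed, let $L$ be a line of the block lying on $r$, over the line $\ell$. For $p\in L$, the label of $r_p$ belongs to the octad at $\ell$ determined by the block. A label in this octad is determined by those of its planes which belong to the octad. These are the images of the planes through $L$ lying on $r$, so they do not depend on $p$.

**Lemma 6.3.** *Let $U>z$ lie on a root $\rho$ at $z$. Exactly two sections on $U$ have the value $\rho$ at $z$, and they differ at every other point of $U$.*

**Proof.** Suppose first that $U$ is a plane. Some $E_8$-space at $z$ contains $U$ and $\rho$, since every tetrad lies in an octad. The corresponding block supplies two sections as required.

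Let $\sigma,\tau$ be any two sections on $U$ with value $\rho$ at $z$. For a point $y\ne z$ of $U$, let $u_y$ be the vector at $y$ representing the line $zy$. The roots $\sigma_y,\tau_y$ have the same label at this line. So $\tau_y=\sigma_y+\varepsilon_yu_y$ with $\varepsilon_y\in GF(2)$, by (2.1(2)). At a line of $U$ through $y$ which misses $z$, the labels of $\sigma_y$ and $\tau_y$ agree if and only if $\varepsilon_y=0$. Hence $\varepsilon$ is constant on each line missing $z$, and so it is constant. There are therefore only two sections.

Suppose that $U$ is a line. If two planes in the label of $\rho$ lie in a common $E_8$-space with $\rho$, they yield the same two sections on $U$, namely those supplied by the block. In case P the planes of the label are given by the tetrads through a triple, and in case T by the tetrads through a duad. Two tetrads sharing three points lie in an octad. So all planes of the label yield the same two sections.

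In case P there are no other possibilities for $U$. In case T let $U$ have type 4 or 5. The pairs of sections just found form a double cover of the incidence graph of the lines and planes between $z$ and $U$. Every line of $U$ lies in a plane through $z$. So the required sections on $U$ are the trivializing sheets of this cover, and we must show that the cover is trivial.

If $U$ has type 4, it lies in an $E_8$-space with $\rho$, by (2.1(3)) applied with $v=\rho$. The corresponding block trivializes the cover. If $U$ has type 5, the elements between $z$ and $U$ form $PG(3,2)$, and the cover is trivial over each plane of this space. Since $PG(3,2)$ is simply connected, the cover is trivial. □

We now define a poset $\widehat{\mathcal H}$. Its elements of type at least 2 are the pairs $(U,\sigma)$, with $\sigma$ a section on $U$, ordered by incidence and restriction. Fix a point $z$ and a root $\rho$ at $z$. By (6.3), the pairs with $U>z$ and $\sigma_z=\rho$ form a double cover of the geometry of the elements of ${\rm res}(z)$ lying on $\rho$. The connected components of this cover are the *points of $\widehat{\mathcal H}$ over $(z,\rho)$*. Each is placed below the pairs it contains. The elements below $(U,\sigma)$ then correspond bijectively to those below $U$.

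**Proposition 6.4.** *In case T there are two points over each $(z,\rho)$. Every component of $\widehat{\mathcal H}$ is a P-geometry of rank 5 with point residues $\mathcal G(Co_2)$.*

**Proof.** The elements lying on $\rho$ form a copy of $\mathcal G(Co_2)$. Its universal 2-cover has degree $3^{23}$ [S92], so it has no connected double cover. Thus there are two points, each with residue $\mathcal G(Co_2)$. The residues of the elements of type 5 are projective spaces, and the claim follows. □

## 7. $F_4$-buildings in a P-geometry

In this section we are in case P.

**Proposition 7.1.** *There are two points over each $(z,\rho)$, both with residue $\mathcal D(K_\rho)$. Every component of $\widehat{\mathcal H}$ is the geometry of points, lines and planes of a copy of $\mathcal F$.*

**Proof.** We form a chamber system. A chamber consists of a block, a root $r$ of it, and an incident point, line and plane of the block lying on $r$. For $i\le3$, let $i$-adjacency be that of the polar space of $r$, which has type $O_8^-(2)$. Two chambers are 4-adjacent if they lie over the same flag $z<\ell<\pi$ of $\mathcal H$ and define the same section $\sigma$ on $\pi$.

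By (6.3), chambers correspond bijectively to the tuples $(z,\ell,\pi,X,\sigma)$, where $\sigma$ is a section on $\pi$ and $X$ is an $E_8$-space at $z$ containing $\pi$ and $\sigma_z$. There are five pairs consisting of a block and a plane over $\pi$, one for each antipodal triple above $\pi$. In each of them every section on $\pi$ comes from exactly one root. So a residue of type $\{1,2,4\}$ corresponds to a pair $(\pi,\sigma)$, and it is the product of the flag system of $\pi$ with a set of size 5.

On a residue of type $\{2,3,4\}$, both $z$ and $\rho=\sigma_z$ are constant. Forgetting $\sigma$ maps this residue to the building of $\mathcal D(K_\rho)$, bijectively on panels. The map is injective on residues of rank 2, for the following reasons.

* For type $\{2,3\}$, the block and its root are constant.
* For type $\{2,4\}$, the section $\sigma$ is constant.
* For type $\{3,4\}$, the restriction $\sigma|_\ell$ is constant, and together with $\pi$ it determines $\sigma$, by (6.3).

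The map is thus a 2-covering of a building, and hence an isomorphism. This proves the first claim. It also shows that the residues of cotypes 1, 2 and 3 are the points, lines and planes of $\widehat{\mathcal H}$.

Each component of the chamber system now has type $F_4$, with panels of sizes $3,3,5,5$, and its residues of type $C_3$ are buildings. By Tits' theorem and the classification in [T74], its universal 2-cover is $\mathcal F$. The deck group is trivial by (3.4), exactly as in (6.1). □

Let $\hat z$ be a point over $(z,\rho)$. By (2.4(1)) there is a unique vector $m(\hat z)\in R(\hat z)$ which maps to $v\in K_\rho$. We call it the *mark* of $\hat z$.

The cone at $\hat z$ is obtained by gluing the planes of $\mathcal H$ through $z$ which lie on $\rho$ along their lines through $z$. So the two points over $(z,\rho)$ have canonically the same cone and the same module $W$. We write $z$ for the vertex of this cone. The spaces $R$ of the two points come from their respective buildings, and the next lemma compares them.

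**Lemma 7.2.**

1. *Let $\hat\ell$ be a line of $\widehat{\mathcal H}$. The preimage of $\langle m(\hat z)\rangle$ in $R(\hat\ell)$ is the same for all three points $\hat z$ of $\hat\ell$.*
2. *The two points $\hat z_1,\hat z_2$ over $(z,\rho)$ have the same mark $m$. The space $R(\hat z_2)$ is obtained from $R(\hat z_1)$ by adding $z$ to the two vectors outside $\langle m\rangle$.*

**Proof.** Let $\hat\ell=(\ell,\sigma)$, where $\ell=\{z,y,x\}$, and put $\rho=\sigma_z$. For a section $\tau$ on $\ell$ and a point $t\in\ell$, let $\tau+t$ be the other section with the same value at $t$. By (6.3), $(\sigma+z)+x=\sigma+y$.

The four sections $\sigma,\sigma+z,\sigma+y,\sigma+x$ have the same label. So the corresponding four lines of $\widehat{\mathcal H}$ have the same cone and the same module $W$. Write $R_\tau=R(\ell,\tau)\le W$.

Let $\kappa:W\to\bar\Lambda$ be the linear map which kills $z$ and sends every other point to the vector at $z$ of the line joining it to $z$. By (2.4),
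$$R_\tau+\langle z\rangle=\kappa^{-1}(K_{\tau_z}),\qquad R_\tau\cap\langle\ell\rangle=0.$$
In particular $R_\tau+\langle z\rangle=R_{\tau+z}+\langle z\rangle$. The same holds with $y$ or $x$ in place of $z$.

For $w\in R_\sigma$ and $t\in\ell$ there is therefore a unique $\chi_t(w)\in GF(2)$ such that $w+\chi_t(w)t\in R_{\sigma+t}$. Since $R_{\sigma+z}\le R_{\sigma+y}+\langle x\rangle$, we get
$$\chi_z(w)z+\chi_y(w)y\in(R_{\sigma+y}+\langle x\rangle)\cap\langle\ell\rangle=\langle x\rangle.$$
Hence $\chi_z=\chi_y$. By symmetry all three forms are equal to a single form $\chi$.

As $w+\chi(w)y\in R_{\sigma+y}$, we have $\chi(w)=0$ if and only if $w\in R_{\sigma+y}+\langle z\rangle$. The value of $\sigma+y$ at $z$ is $\rho+u$, where $u$ is the vector of $\ell$ at $z$. Therefore
$$\chi(w)=0\iff\kappa(w)\in K_\rho\cap K_{\rho+u}=\langle v\rangle.$$
So the preimage in (1) is $\ker\chi$ for each of the three points.

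The lines $(\ell,\sigma)$ and $(\ell,\sigma+z)$ pass through the two different points over $(z,\rho)$, and
$$R_{\sigma+z}=\{w+\chi(w)z\mid w\in R_\sigma\}.$$
Passing to images by (2.4(2)) gives (2). □

An isomorphism between two such buildings, which may come from different P-geometries, is *marked* if it preserves all marks. By (7.2(1)), (2.4(2)) and connectedness, it is marked as soon as it preserves the mark of one point.

Now consider $\mathcal H=\mathcal G(B)$. By (3.1(1)), a transposition $a$ defines the section $(a_z)$ on every line and plane of $\mathcal G_a$. The two sections with value $a_z$ at $z$ are those of $a$ and $az$. So the components of $\widehat{\mathcal H}$ are precisely the buildings $\mathcal G_a$, and these acquire marks.

**Corollary 7.3.** *For any $\mathcal H$ in case P, the marked isomorphisms from $\mathcal G_a$ onto a given component of $\widehat{\mathcal H}$ form a regular orbit of $C(a)/\langle a\rangle$.*

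**Proof.** By (2.1(4)), $F(z)$ is transitive on the non-zero vectors of $R(z)$. So marked isomorphisms exist, and the marked automorphisms of $\mathcal G_a$ form a proper subgroup of $F$. This subgroup contains $C(a)/\langle a\rangle\cong E{:}2$, which is maximal. □

## 8. A characterization of $\mathcal G(B)$ and $\mathcal G(M)$

### 8.1 Charts

Let $G=B$ in case P and $G=M$ in case T. A *coherent family* $\varphi$ on a set $Z$ of points of $\mathcal G(G)$ assigns to each $z\in Z$ a point $\varphi(z)$ of $\mathcal H$ and an isomorphism
$$\varphi_z:{\rm res}(z)\to{\rm res}(\varphi(z)).$$
For every line $\ell$ with all its points in $Z$, we require that:

* the three points $\varphi(z)$, $z\in\ell$, are distinct;
* the three maps $\varphi_z$ agree on $\ell$ and on all elements above $\ell$.

An element $U$ with all its points in $Z$ then has a well-defined image $\varphi(U)$, and $\varphi$ induces a collineation from $U$ onto $\varphi(U)$. In particular, a coherent family on the set of all points is a covering $\mathcal G(G)\to\mathcal H$.

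A *chart at $a$* is a coherent family on $Z(a)$. To apply (4.1), we regard it as a map on the set $\Omega(a)$ of pairs $(z,U)$ with $z\in Z(a)$ and $U\ge z$. The transposition $a$ fixes these pairs by (3.1(1)).

In case T the next two lemmas use Theorem 2, whose proof only needs case P.

**Lemma 8.1.** *The charts at $a$ correspond bijectively, and $C(a)$-equivariantly, to the isomorphisms from $\mathcal G_a$ onto components of $\widehat{\mathcal H}$. In case P the isomorphisms are required to be marked.*

**Proof.** Let $\varphi$ be a chart and let $U\in\mathcal G_a$ have type at least 2. By coherence, the roots $\varphi_z(a_z)$ form a section on $\varphi(U)$. Let $\alpha(U)$ be the resulting element of $\widehat{\mathcal H}$. The residue of a point $z$ in $\mathcal G_a$ is connected, so its image determines a point $\alpha(z)$.

The map $\alpha$ is an isomorphism on residues, and so it is a covering of a component. By (7.1) in case P, and by (6.4) and Theorem 2 in case T, this component has the same finite size as $\mathcal G_a$. So $\alpha$ is an isomorphism. In case P it is marked, because each $\varphi_z$ is given by an element of $Co_2$, which fixes $v$.

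Conversely let $\alpha$ be given, and let $\alpha(z)$ lie over $(\varphi(z),\rho)$. Then $\alpha$ induces an isomorphism from the geometry of the elements lying on $a_z$ to that of the elements lying on $\rho$. This is induced by a unique element of $Co_1$, by (2.1(1)) in case T and by (2.1(4)) in case P. In case P this element fixes $v$, since $\alpha$ is marked. We take it as $\varphi_z$.

For a line $\ell$ of $\mathcal G_a$, the three maps $\varphi_z$ agree on $\ell$ and on a label at $\ell$. By the remark after (2.2), they agree on everything above $\ell$. So $\varphi$ is a chart. The two constructions are mutually inverse. □

**Lemma 8.2.** *If the charts satisfy (C3), then there is a covering $\mathcal G(G)\to\mathcal H$.*

**Proof.** By (8.1), the charts at $a$ belonging to any one component form a regular orbit of $C(a)/\langle a\rangle$. Here we use (7.3) in case P and Theorem 2 in case T. So charts exist and (C1) holds.

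Let two charts at $a$ agree on $\Omega(s)$, and let $\alpha,\alpha'$ be the corresponding isomorphisms. They agree on the lines contained in $Z(s)$, and hence, by (3.2), on all points of $Z(s)$. So $\alpha'=\alpha g$ for some $g\in C(a)$ fixing these points. Since the charts agree, $g$ acts trivially on ${\rm res}(z)$ for each $z\in Z(s)$. By (3.2), $g\in\langle s\rangle$. This is (C2).

Now (4.1) provides compatible charts at all transpositions. For a point $z$, the transpositions in $Q_z$ induce a connected subgraph of $\Theta$ or $\Xi$. Indeed, the quotient graph on the roots has an edge and is connected by primitivity, while $a$ and $az$ have a common neighbour in $Q_z$.

So all the chosen charts defined at $z$ agree there. Every line belongs to some $\mathcal G_a$. The charts therefore combine into a coherent family on the set of all points. □

### 8.2 Proof of Theorem 2

We verify (C3). Let $\varphi$ be a chart at $a$, with marked isomorphism $\alpha$. Let $b$ be adjacent to $a$ and put $z=ab$. The buildings $\mathcal G_a$ and $\mathcal G_b$ have the same cone at $z$, with point set $Z(a,b)$. The two copies of $z$ in them are the two points over $(z,a_z)$.

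Let $\hat z_1=\alpha(z)$, and let $\hat z_2$ be the other point of $\widehat{\mathcal H}$ over the same pair. The restriction of $\alpha$ is an isomorphism from the cone at $z$ onto the common cone of $\hat z_1$ and $\hat z_2$. It preserves the mark, and it carries the space $R(z)$ of $\mathcal G_a$ to $R(\hat z_1)$. By (7.2(2)), applied to both $\mathcal G(B)$ and $\mathcal H$, it also carries the space $R(z)$ of $\mathcal G_b$ to $R(\hat z_2)$.

By (2.4(3)) this restriction extends to an isomorphism $\beta$ from $\mathcal G_b$ onto the component of $\hat z_2$. As $\beta$ preserves the mark at $z$, it is marked. Let $\psi$ be the corresponding chart at $b$.

Let $y\in Z(a,b)$, and take a line $\ell$ of the cone through $z$ and $y$. We have $\varphi(y)=\psi(y)$. The maps $\varphi_y$ and $\psi_y$ agree on the lines through $y$ in the 21 planes of the cone containing $\ell$. By (2.2), the vectors of these lines span $D(u)$, where $u$ is the vector of $\ell$ at $y$. So $\varphi_y=\psi_y$ by (2.1(2)), and (C3) holds.

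By (8.2) there is a covering $\mathcal G(B)\to\mathcal H$. As $\mathcal G(B)$ is simply connected, $\mathcal H$ is its quotient by the deck group. A non-trivial deck transformation fixes no point, and it cannot map a point to a collinear one. By (3.4) the deck group is trivial. □

### 8.3 Proof of Theorem 3

We begin with a consequence of (7.3) and (8.1) for $\mathcal H=\mathcal G(B)$. The components of $\widehat{\mathcal H}$ are then permuted transitively by $B$. Hence *every chart of case P with values in $\mathcal G(B)$ is the restriction of an automorphism of $\mathcal G(B)$*.

We now verify (C3) in case T. Let $\varphi$ be a chart at $a$, and let $b$ be adjacent to $a$. Identify $\mathcal G_b$ with $\mathcal G(B)$, and let $\bar a$ be the image of $a$ in $C(b)/\langle b\rangle$. By (3.1(2)), $Z(a,b)$ is the set $Z(\bar a)$ of this geometry.

By coherence, the roots $\varphi_z(b_z)$ form a section on the image of every line and plane contained in $Z(a,b)$. As in the proof of (8.1), these sections select, for each $z\in Z(a,b)$, a point $\hat\varphi(z)$ of $\widehat{\mathcal H}$ over $(\varphi(z),\varphi_z(b_z))$. Since $Z(a,b)$ is connected, all these points lie in one component $\mathcal K$.

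The restriction of $\varphi_z$ to the elements lying on $b_z$ is an isomorphism from the residue of $z$ in $\mathcal G_b$ onto the residue of $\hat\varphi(z)$ in $\mathcal K$. These isomorphisms are coherent because the $\varphi_z$ are. They thus form a chart of case P at $\bar a$, with values in $\mathcal K$.

By (6.4) and Theorem 2, $\mathcal K\cong\mathcal G(B)$. So this chart is the restriction of an isomorphism $\mathcal G_b\to\mathcal K$. Let $\psi$ be the chart at $b$ corresponding to it under (8.1). For $z\in Z(a,b)$, the maps $\psi_z$ and $\varphi_z$ agree on the elements lying on $b_z$. They are therefore equal, by (2.2) and (2.1(2)). This proves (C3).

By (8.2) and (3.1(4)), $\mathcal G(M)$ is the universal cover of $\mathcal H$, and the deck group is a subgroup of $M$. A non-trivial element $g$ of this group fixes no point and maps no point to a collinear one. So $g$ centralizes no $2B$-involution. By (3.4), applied to the geometries $\mathcal G_a$, it centralizes no transposition either. Thus $C(g)$ has odd order. By [ATLAS], an element of prime order in $M$ with this property has order 29, 41, 59 or 71. □
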